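# Formal properness and the analytification of mapping stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an Artin stack of finite type over a $p$-adic field, with affine diagonal and reductive stabilizers at closed points. We prove that analytification in Gelfand stacks commutes with $\underline{\mathrm{Map}}(X,-)$, on all targets with affine stabilizers, if and only if $X$ satisfies Grothendieck's finiteness and existence theorems. Both conditions are equivalent to relative GAGA over all Gelfand rings. This extends a theorem of Wang from proper schemes to non-separated stacks and removes its auxiliary hypotheses.

## 1. Introduction

### 1.1. Analytification of mapping stacks

Let $K/\mathbb Q_p$ be a complete non-archimedean field with a countable dense subset. The analytification $Y^{\mathrm{an}}$ of a stack $Y$ over $K$ is the $!$-sheafification of $A\mapsto Y(A(*))$ on Gelfand $K$-algebras. For two stacks there is a comparison map
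$$\delta_{X,Y}\colon \underline{\mathrm{Map}}(X,Y)^{\mathrm{an}}\longrightarrow\underline{\mathrm{Map}}(X^{\mathrm{an}},Y^{\mathrm{an}}).$$

Wang [W, Theorem 1.1.1] shows that $\delta_{X,Y}$ is an equivalence when $X$ is a proper scheme, $Y$ is a perfectly Tannakian Artin stack of geometric nature, and $\underline{\mathrm{Map}}(X,Y)$ is Artin. Earlier results, for test objects of finite type, are due to Lurie [Lu] and Holstein–Porta [HP].

Many sources that occur in moduli theory, such as $BG$ and $[\mathbb A^1/\mathbb G_m]$, are not separated. We ask for which $X$ the comparison holds.

**Definition 1.1.1.** Let $X$ be an Artin stack of finite type over $K$ with affine diagonal.

- $X$ is *locally reductive* if its closed points have reductive, possibly disconnected, stabilizers.
- $X$ is *cohomologically proper* if $\dim_K H^i(X,F)<\infty$ for all $i$ and all coherent $F$.
- $X$ is *formally proper* if it is cohomologically proper and $\mathrm{Coh}(X_{K[[t]]})\simeq\lim_n\mathrm{Coh}(X_{K[t]/t^n})$.

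The last condition is a one-parameter form of the notion of Halpern-Leistner–Preygel [HLP]. We write $\mathcal P$ for the $\infty$-category of connective pseudo-coherent complexes. On a Gelfand stack it is the limit of $\mathcal P(B(*))$ over all points $\operatorname{GSpec}B$. A morphism is *projective* if it is a finite morphism followed by a projective bundle.

**Theorem 1.1.2.** *For a locally reductive stack $X$, the following are equivalent.*

1. *$X$ is formally proper.*
2. *$\delta_{X,Y}$ is an equivalence for every quasi-separated, locally noetherian derived Artin stack $Y/K$ with affine stabilizers.*
3. *$\mathcal P(X_{A(*)})\simeq\mathcal P(X^{\mathrm{an}}\times\operatorname{GSpec}A)$ for every Gelfand $K$-algebra $A$.*

*Suppose they hold. Let $X'$ be projective over $X$, and let $Y$ be either as in (2) or perfectly Tannakian. Then, for every Gelfand $K$-algebra $A$,*
$$\mathrm{Map}(X'_{A(*)},Y)\simeq\mathrm{Map}(X'^{\mathrm{an}}\times\operatorname{GSpec}A,\;Y^{\mathrm{an}}).$$

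For a proper scheme $X$, this gives Wang's theorem without the hypothesis of geometric nature and without algebraicity of the mapping stack.

The theorem also applies to every stack with affine diagonal and a proper good moduli space, since these are locally reductive and formally proper [AHR2, HLP]. Examples are $BG$ for reductive $G$, $[\mathbb A^1/\mathbb G_m]$, and the stack of semistable bundles of fixed rank and degree on a curve. The last assertion adds $BP$ for parabolic $P\subset G$, and $[Z/G]$ for projective $Z$ with a linearized action.

We do not know whether the equivalence holds without local reductivity. Section 5.3 shows that Gelfand stacks cannot be replaced by Tate stacks, even for $X=Y=\mathbb P^1$.

### 1.2. Relative GAGA for stacks

For proper schemes, statements of type (3) were proved by Wang [W] and Li-Huerta [LH, Appendix A], following Clausen–Scholze [CS]. Holstein–Porta treat perfect complexes on $BG$ over $\mathbb C$. Tannakian stacks in Gelfand geometry are also considered in [ALRS, §2.4].

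Our proof has two main ingredients. The first is relative GAGA for $[\operatorname{Spec}C/\mathrm{GL}_n]$ over its ring of invariants. It rests on a $p$-adic form of Weyl's unitary trick: the Haar integral has polynomial $p$-adic growth, so it is continuous on overconvergent functions.

The second is a way of gluing such charts. After a projective cover, their quotients become open subsets of a projective variety $M$. A chart whose quotient misses $m\in M$ can carry essential singularities at $m$, so we discard it. The remaining charts define finite simplicial complexes. The finiteness theorem makes these complexes acyclic, and the existence theorem makes their finite coverings trivial. These two properties show that nothing is lost.

*Conventions.* Rings are animated, and tensor products are derived unless stated otherwise. Artin stacks are classical unless called derived. "Bounded below" is meant homologically. As in [W], we bound the size of test objects.

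## 2. Recollection on solid geometry

### 2.1. Gelfand rings

A *solid ring* $A$ is an animated algebra in light solid $\mathbb Q_p$-modules, with the induced analytic structure. The module $P$ that classifies null sequences is a compact, internally projective generator. The functor $N\mapsto N(*)$ is t-exact and preserves colimits. Its left adjoint $D(A(*))\to D(A)$ is fully faithful, with image the *discrete* modules. We view $\mathcal P(A):=\mathcal P(A(*))$ inside $D(A)$.

An algebra $B$ is *descendable* if the unit lies in the thick ideal it generates. In that case modules descend, the totalization tower of $B^{\otimes\bullet+1}$ is pro-constant, and the unit lies in the thick subcategory generated by the $B^{\otimes k}$, $k\ge1$. Descendability is stable under composition and base change [Ma, §3].

Gelfand rings are always separable. We use the following facts from [ABLRS, §§2–4] and [W, §3].

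- **(G1)** Separable Banach algebras and dagger affinoid algebras are Gelfand. Gelfand rings are stable under pushouts, finite products, and finite extensions that are almost of finite presentation.
- **(G2)** The algebras $\mathbb Q_p\langle T/\rho\rangle$ and $\mathbb Q_p\langle T/\rho\rangle^\dagger$ are idempotent over $\mathbb Q_p[T]$. Every map from $\mathbb Q_p[T]$ to a Gelfand ring factors through them for large $\rho$.
- **(G3)** A Gelfand ring $A$ is Fredholm, that is, dualizable modules are discrete and perfect. An element is a unit if it becomes one in the uniform completion $A^u$, which is a Banach algebra.
- **(G4)** The $!$-covers are the finite families with descendable product. Every étale cover of $\operatorname{Spec}A(*)$ is refined by a $!$-cover.

### 2.2. Descent of pseudo-coherent modules

For a set $I$, let $h_I=\underline{\mathrm{Hom}}(P^{\oplus I},-)$. This functor is t-exact. Approximating by perfect complexes gives
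$$N\otimes_A h_I(L)\simeq h_I(N\otimes_A L)\qquad(N\in\mathcal P(A),\ L\text{ bounded below}).\tag{2.1}$$
The converse uses the trace-class argument of [CS] and [An].

**Lemma 2.2.1.** *Let $A$ be Gelfand and let $N\in D(A)$ be bounded below. If $N\otimes h_I(A)\simeq h_I(N)$ for all $I$, then $N$ is discrete and pseudo-coherent.*

*Proof.* We may assume $N$ is connective. Choose $q\colon F=A\otimes P^{\oplus I}\to N$ surjective on $\pi_0$. By hypothesis $q$ comes from a section of $N\otimes F^\vee$. Since $F^\vee$ is connective, this section lifts to $F_0\otimes F^\vee$ for a finite subsum $F_0\subset F$. Thus $q_0=q|_{F_0}$ is surjective on $\pi_0$, and $q_0\varphi=q_0$ for an endomorphism $\varphi$ coming from a section of $F_0\otimes F_0^\vee$.

For any $L$, that section gives a map $\underline{\mathrm{Hom}}(F_0,L)\to F_0^\vee\otimes L$. Its two composites with the natural map $\alpha$ in the opposite direction are induced by $\varphi$. So $\varphi$ is nilpotent on the homotopy groups of $\mathrm{cofib}(\alpha)$, and $1-\varphi$ is invertible there. This says that $Q=\mathrm{cofib}(1-\varphi)$ is dualizable.

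By (G3), $Q$ is discrete and perfect. As $q_0$ factors through $Q$, some map $A^k\to N$ is surjective on $\pi_0$. Its fibre satisfies the same hypothesis. Iterating builds $N$ from finitely many copies of $A[j]$ for each $j\geq 0$. ∎

**Lemma 2.2.2.**

1. *If $R\to R'$ is a descendable map of rings and $N\otimes_RR'\in\mathcal P(R')$, then $N\in\mathcal P(R)$.*
2. *If $A\to B$ is a descendable map of solid rings, then so is $A(*)\to B(*)$.*
3. *$\mathcal P$ is a $!$-sheaf on Gelfand rings.*

*Proof.* (1) The ring $R$ lies in the thick subcategory generated by bounded below $R'$-modules. Hence $N$ is bounded below, and $N\otimes R^I\simeq N^I$ for every set $I$. Taking for $I$ the lowest homotopy group of $N$ shows that this group is finitely generated. Killing generators and repeating shows that $N$ is pseudo-coherent. For every residue field $k$ of $R$ we have $k\otimes R'\neq0$, so $N\otimes k$ is connective. By Nakayama's lemma, so is $N$.

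(2) Write $A$ as a retract of a finite extension of $B$-modules and evaluate at $*$.

(3) Let $A\to B$ be a cover, and let $N\in D(A)$ satisfy $N\otimes_AB\in\mathcal P(B)$. The same thick subcategory argument, with (2.1), shows that Lemma 2.2.1 applies to $N$. Connectivity follows from (1) and (2). ∎

### 2.3. Solid prestacks

A *solid prestack* $T$ is a functor from solid rings to anima. We write $\operatorname{Sp}B$ for the corepresentable ones, and set
$$D(T)=\lim_{\operatorname{Sp}B\to T}D(B),\qquad \mathcal P^{\mathrm{an}}(T)=\lim_{\operatorname{Sp}B\to T,\ B\text{ Gelfand}}\mathcal P(B).$$
By Lemma 2.2.2, $\mathcal P^{\mathrm{an}}(T)$ depends only on the associated Gelfand stack.

Call $T$ *small* if it has affine diagonal and an *atlas*, by which we mean a map $u\colon\operatorname{Sp}B\to T$ with $u_*\mathcal O$ descendable. Small prestacks are stable under fibre products.

For a map $f\colon T\to T'$ of small prestacks, $f_*$ preserves colimits and satisfies base change and the projection formula. Indeed, $N\in D(T)$ is functorially a retract of a finite extension of objects $u_*(L\otimes u^*N)$, and both $u$ and $fu$ are affine.

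Let $\Lambda$ be a static noetherian $\mathbb Q_p$-algebra. A derived Artin stack $X$, almost of finite type over $\Lambda$, is *admissible* if it has affine diagonal and a smooth affine cover $v$ with $v_*\mathcal O$ descendable. Affine étale surjections are descendable by the alternating Čech resolution, and $\mathrm{GL}_n$-torsors are descendable by linear reductivity. It follows that all the sources occurring below are admissible.

Given a solid ring $A$ and a map $\Lambda\to R=A(*)$, we write $X_R$ for the base change. We write $X_A$ for the small prestack $B\mapsto X(B(*))$ on solid $A$-algebras. Descent along $v$ embeds $D(X_R)$ in $D(X_A)$, compatibly with $R\Gamma$, as the objects $E$ with $v^*E$ discrete.

**Lemma 2.3.1.** *Let $X$ be admissible.*

1. *If $\operatorname{Sp}B\to X_A$ is an atlas, then pullback $D(X_R)\to D(B(*))$ is conservative and detects membership in $\mathcal P$.*
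2. *If $X$ is classical and $R\Gamma(X_A,F\otimes E)$ is discrete (resp. zero) for all coherent $F$ on $X$, then $E\in D(X_R)$ (resp. $E=0$).*

*Proof.* For (1), pull back along $v$ and use Lemma 2.2.2. For (2), the sheaf $v_*\mathcal O$ is a filtered union of coherent sheaves, and $R\Gamma(X_A,v_*\mathcal O\otimes E)=v^*E$. ∎

## 3. The relative GAGA theorem

In this section we construct stacks with the following property.

**Definition.** An admissible stack $X$ is *GAGA over $\Lambda$* if, for every Gelfand ring $A$ with a map $\Lambda\to R=A(*)$:

- (i) $\mathcal P(X_R)\to\mathcal P^{\mathrm{an}}(X_A)$ is an equivalence;
- (ii) $X_A$ has an atlas by a Gelfand ring;
- (iii) $R\Gamma(X_R,E)$ is pseudo-coherent over $R$ for all $E\in\mathcal P(X_R)$.

### 3.1. Projective morphisms

**Proposition 3.1.1.** *Let $M\subset\mathbb P^n_\Lambda$ be closed, and let $f\colon X\to M$ be a morphism with $X$ classical and admissible. Suppose that $M$ is covered by affine opens $U$ such that $X_U$ is GAGA over $\mathcal O(U)$. Then $X$ is GAGA over $\Lambda$. In particular, $M$ is GAGA over $\Lambda$.*

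*Proof. Step 1: an atlas of $M$.* Let $D_0,D_\infty\to\mathbb P^1$ be the two closed unit discs. Their fibre product is $\operatorname{Sp}\mathbb Q_p\langle T^{\pm1}\rangle$. Consider the complex
$$\mathcal O\to\mathcal O_{D_0}\oplus\mathcal O_{D_\infty}\to\mathcal O_{D_0\cap D_\infty}.$$
By splitting Laurent series, its twists by $\mathcal O$ and $\mathcal O(-1)$ have no cohomology. These two line bundles generate, so the complex is acyclic and $D_0\sqcup D_\infty$ is an atlas.

Take its $n$-th power, compose with the finite flat map $(\mathbb P^1)^n\to\mathbb P^n$, and pull back to $M_A$. This gives a Gelfand atlas $u\colon\operatorname{Sp}B\to M_A$. By (G4) we may assume that it factors through $\coprod U$. Since $M$ is separated, the base change of $u$ to any Gelfand point is Gelfand. So $u$ is a $!$-cover whose Čech nerve $B^\bullet$ consists of Gelfand rings.

*Step 2: finiteness.* Let $E\in D(M_A)$ satisfy $u^*E\in\mathcal P(B)$. We claim that $R\Gamma(E)$ is discrete and pseudo-coherent.

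The functor $h=\underline{\mathrm{Hom}}(P^{\oplus I}\otimes\mathcal O,-)$ on $D(M_A)$ commutes with $u_*$ and $R\Gamma$. By (2.1), $E\otimes h(L)\simeq h(E\otimes L)$ when $L$ is the pushforward of a bounded below $B$-module. By descendability this holds for $L=\mathcal O$, and $R\Gamma(E)$ is bounded below.

Let $c\colon\mathcal O\otimes h_I(A)\to h(\mathcal O)$ be the natural map. Then $R\Gamma(E\otimes c)$ is the map
$$R\Gamma(E)\otimes h_I(A)\to h_I(R\Gamma(E)).$$
If $E$ comes from a coherent sheaf on $M$, this is an equivalence by (2.1) and algebraic finiteness. Hence $c$ is an equivalence by Lemma 2.3.1(2). Lemma 2.2.1 now proves the claim.

*Step 3: algebraization.* Write $X_{B^k}=X_A\times_{M_A}\operatorname{Sp}B^k$. By hypothesis,
$$\mathcal P^{\mathrm{an}}(X_A)=\operatorname{Tot}\mathcal P(X_{B^\bullet(*)})\subset\operatorname{Tot}D(X_{B^\bullet})=D(X_A).$$
This is a full subcategory containing $\mathcal P(X_R)$. A Gelfand atlas of $X_B$ is an atlas of $X_A$, which gives (ii).

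Let $E\in\mathcal P^{\mathrm{an}}(X_A)$ and let $F$ be coherent on $X$. By base change and (iii) for $X_U$, Step 2 applies to a shift of $f_*(F\otimes E)$. Thus $R\Gamma(X_A,F\otimes E)$ is discrete and pseudo-coherent. Lemma 2.3.1 gives $E\in\mathcal P(X_R)$, and the case $F=\mathcal O$ gives (iii). ∎

**Proposition 3.1.2.** *Let $g\colon X'\to X$ be a projective morphism of admissible stacks.*

1. *If $X$ is GAGA, so is $X'$.*
2. *If both stacks are classical, $g$ is surjective and $X'$ is GAGA, then $X$ is GAGA.*

*Proof.* (1) We may assume $g$ is finite or a projective bundle. Let $B$ be a Gelfand point of $X_A$. By (G1) or Proposition 3.1.1, the fibre $X'_B$ satisfies (i) and (ii). This gives (ii) for $X'$, as well as
$$\mathcal P^{\mathrm{an}}(X'_A)=\lim_B\mathcal P(X'_{B(*)}).$$
Condition (iii) holds because $g_*$ preserves pseudo-coherence.

If $g$ is finite, both sides of (i) consist of modules over the algebra $g_*\mathcal O\in\mathcal P$. For a projective bundle, Beilinson's decomposition commutes with base change and has finite amplitude. It therefore gives (i) after inverting suspension. Connectivity is detected by Lemma 2.3.1(1).

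(2) Proper surjections of noetherian schemes are descendable [BS, Proposition 11.25]. Applying this over the cover $v$ shows that $g_*\mathcal O$ is descendable. So an atlas of $X'$, or of a fibre $X'_B$, remains descendable over $X$, respectively over $B$. This gives (ii). It also shows that $g$ is a cover both algebraically, for the descendable topology, and on Gelfand rings.

By Lemma 2.2.2, both sides of (i) descend along the derived Čech nerve of $g$. Its terms are GAGA by (1), so (i) follows. Finally, $\mathcal O$ lies in the thick subcategory generated by the positive tensor powers of $g_*\mathcal O$. The projection formula then gives (iii). ∎

### 3.2. Quotients by $\mathrm{GL}_n$

Put $G=\mathrm{GL}_n$. The aim of this subsection is the following.

**Theorem 3.2.1.** *Let $C$ be a static algebra with $G$-action, of finite type over the noetherian $\mathbb Q_p$-algebra $C^G$. Then $[\operatorname{Spec}C/G]$ is GAGA over $C^G$.*

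Let $G_0=\operatorname{Sp}H$ be the overconvergent unit group:
$$H=\operatorname*{colim}_{r>1}\ \mathbb Q_p\langle x_{ij}/r,\tau/r\rangle/(\tau\det-1).$$
Let $\int\colon\mathbb Q[G]\to\mathbb Q$ be the invariant functional with $\int1=1$.

The span $F_d$ of the monomials of degree $\le d$ in $x_{ij},\tau$ is stable under two-sided translation. Hence it is the sum of the coefficient spaces of finitely many irreducible representations $W$. Summing over these $W$, define
$$k_d(g)=\sum_W\dim W\cdot\chi_W(g^{-1}),\qquad\varepsilon_d(f)=\int k_df.$$

**Lemma 3.2.2.** *The functional $\int$ extends continuously to $H$. The rule $f\mapsto(f(1)-\varepsilon_d(f))_d$ is a continuous map from $H$ to the space $\underline{\mathrm{Hom}}(P,\mathbb Q_p)$ of null sequences.*

*Proof.* We first prove
$$\Big|\int f\det{}^{-k}\Big|_p\le(k+n)^{n^2}\qquad(f\in\mathbb Z[x_{ij}]).\tag{3.1}$$
We may take $f=\prod x_{ij}^{a_{ij}}$. By torus invariance, the integral vanishes unless each row of $(a_{ij})$ has sum $k$.

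In that case let $\Omega=\det(\partial/\partial x_{ij})$. The functional $f\det^{-k}\mapsto\Omega^kf$ is invariant on polynomials $f$ of degree $nk$. So the integral equals $\Omega^kf/\Omega^k\det^k$. The numerator is an integer multiple of $\prod a_{ij}!$. Cayley's identity gives
$$\Omega^k\det{}^k=k!^n\prod_{i<n}\binom{k+i}{i}.$$
The integral is therefore an integer divided by at most $n^2$ binomial coefficients, each with upper entry at most $k+n$. By Kummer's theorem, a prime power dividing such a coefficient is at most $k+n$. This proves (3.1), and hence the first assertion.

Let $f$ be a monomial of degree $e$. If $e\le d$, then $\varepsilon_d(f)=f(1)$ by Schur orthogonality. In general $\det^{d+e}k_df$ is an integral polynomial, so (3.1) applies. On the Tate algebra of radius $r$, the functional $f(1)-\varepsilon_d(f)$ thus has norm at most
$$\sup_{e>d}r^{-e}(2e+n)^{n^2},$$
which tends to $0$ as $d\to\infty$. ∎

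*Proof of Theorem 3.2.1.* Let $V$ be a representation over $\mathbb Z_p$. By [Se, Theorem 2], $\mathbb Z_p[V]^G$ has finitely many homogeneous generators $y_i$, of degrees $d_i>0$. Moreover, $N_W=(W\otimes\mathbb Z_p[V])^G$ is finite over $\mathbb Z_p[y]$ for each representation $W$.

Our stack is closed in a base change of $Q=[V/G]\to\operatorname{Spec}\mathbb Q_p[y]$ for a suitable $V$. By Proposition 3.1.2(1), it suffices to treat $Q$.

Fix $\mathbb Q_p[y]\to A$. Take $\rho\in p^{\mathbb N}$ so large that this map factors through $\Lambda_\rho=\mathbb Q_p\langle y_i/\rho^{d_i}\rangle^\dagger$. Let $V_\rho$ be the overconvergent polydisc of radius $\rho$, and put $B_\rho=\mathcal O(V_\rho)\otimes_{\mathbb Q_p[y]}A$. Consider the maps of prestacks
$$\operatorname{Sp}B_\rho\xrightarrow{\ e\ }Q_\rho:=[\operatorname{Sp}B_\rho/G_0]\xrightarrow{\ \iota\ }Q_A.$$

The integral is a comodule map $H\to\mathbb Q_p$, so it splits $\mathcal O\to e_*\mathcal O$. Hence $Q_\rho$ is small, and $R\Gamma(Q_\rho,E)$ is the retract of $e^*E$ given by averaging. Also, $\mathcal P^{\mathrm{an}}(Q_\rho)$ consists of those $E\in D(Q_\rho)$ with $e^*E\in\mathcal P(B_\rho)$.

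*Step 1: $\iota^*$ is fully faithful.* Averaging is continuous and preserves degree. Its image in $W\otimes\mathcal O(V_\rho)$ is therefore the colimit, over $r>\rho$, of the completions of $\bigoplus_d(N_W)_d[1/p]$ in which the lattice norm in degree $d$ is multiplied by $r^d$.

Choose a finite graded free resolution of $N_W$ over $\mathbb Z_p[y]$. In each degree it is split exact over $\mathbb Z_p$, so it stays exact after these completions. The image of averaging is thus $N_W\otimes_{\mathbb Z_p[y]}\Lambda_\rho$. By base change and (G2),
$$R\Gamma(Q_\rho,W\otimes\mathcal O)=N_W\otimes_{\mathbb Z_p[y]}A=R\Gamma(Q_A,W\otimes\mathcal O).$$
The functors $R\Gamma(Q_A,W\otimes-)$ are jointly conservative, so $\iota_*\mathcal O=\mathcal O$. By the projection formula, $\iota^*$ is fully faithful. Moreover, $\mathcal O$ is a retract of $(\iota e)_*\mathcal O$, which gives (ii).

*Step 2: algebraic generators.* Let $E\in\mathcal P^{\mathrm{an}}(Q_\rho)$. Let $s=(s_1,\dots,s_k)$ generate the $\pi_0B_\rho$-module $N=\pi_0e^*E$. Apply $\varepsilon_d$ to the coaction $N\to N\otimes H$ to obtain sections $s^{(d)}$.

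Averaging a section $w^\vee\otimes s_i$ of $W^\vee\otimes e^*E$ gives a map $W\otimes\mathcal O\to E$. Evaluating it at $w$ and summing over dual bases gives $\int\chi_W(g^{-1})\,gs_i$. So the $s_i^{(d)}$ lie in the image of finitely many such maps.

By Lemma 3.2.2, the sequence $s_i-s_i^{(d)}$ comes from a map $P\to N$. Since $P$ is projective, we can write $s^{(d)}=(1-b_d)s$ for a null sequence of matrices $b_d$ over $\pi_0B_\rho$. By (G3), $\det(1-b_d)$ is a unit for large $d$. Hence some map $W\otimes\mathcal O\to E$ is surjective on $\pi_0$.

Iterating, $E$ has an exhaustive filtration with graded pieces $W_j\otimes\mathcal O[j]$, $j\ge0$. Together with Step 1, this proves (iii) and
$$\mathcal P(Q_R)\simeq\mathcal P^{\mathrm{an}}(Q_\rho).$$

*Step 3: from $G_0$ to $G$.* The composite
$$\mathcal P(Q_R)\to\mathcal P^{\mathrm{an}}(Q_A)\to\lim_\rho\mathcal P^{\mathrm{an}}(Q_\rho)$$
is an equivalence. It remains to show that the second functor is fully faithful. This is local on $Q_A$, so by (G4) we may work over a Gelfand point $B$ whose $G$-torsor is trivial.

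By (G2), the fibre of $\operatorname{colim}Q_\rho$ over this point is $[G/G_0]\times\operatorname{Sp}B$ on Gelfand rings. Now $G$ is the fibre $y=1$ of the representation $\mathrm{Mat}_n\oplus\det^{-1}$, whose invariants are generated by $y=\tau\det$. Step 1, applied to this representation and to $y\mapsto1\in B$, says that pullback from $\operatorname{Sp}B$ to each member of the corresponding exhaustion of the fibre is fully faithful. Passing to the limit finishes the proof. ∎

### 3.3. Gluing along simplicial complexes

Call a finite simplicial complex *rigid* if it is non-empty and $\mathbb Q$-acyclic, and all its finite coverings are trivial.

Let $X_0\to X$ be an affine étale surjection with Čech nerve $X_\bullet$. Let $Z_\bullet\subset X_\bullet$ be an open and closed simplicial substack that is stable under permutations. For a geometric point $x$, the fibre $Z_{\bullet,x}$ consists of the tuples that span a simplex of a finite simplicial complex $\Delta_x$. It has the homotopy type of $\Delta_x$.

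**Proposition 3.3.1.** *Let $X$ be admissible. If every $Z_k$ is GAGA over $\Lambda$ and every $\Delta_x$ is rigid, then $X$ is GAGA over $\Lambda$.*

*Proof.* The map $Z_0\to X$ is surjective, which gives (ii).

The complex of étale sheaves $\mathbb Q[Z_\bullet]$ is chain homotopy equivalent to its alternating summand. That summand is bounded, and it resolves $\mathbb Q$ by acyclicity. So let $\mathcal H$ be any sheaf of $R$-complexes on the big étale site of $X$. Then $\mathcal H(X)=\operatorname{Tot}\mathcal H(Z_\bullet)$, and this object lies in the thick subcategory generated by the $\mathcal H(Z_k)$.

This gives (iii). Apply it also to sheaves of algebraic and analytic homomorphisms, using (G4) for the latter. In
$$\mathcal P(X_R)\to\mathcal P^{\mathrm{an}}(X_A)\to\operatorname{Tot}\mathcal P^{\mathrm{an}}(Z_{\bullet,A})=\operatorname{Tot}\mathcal P(Z_{\bullet,R}),$$
the second functor and the composite are then fully faithful. It remains to show that the composite is essentially surjective.

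First, any functor $L\colon\Delta_x\to\mathcal P(S)$ is constant, for any $\mathbb Q$-algebra $S$. Indeed, the cofibre of $L\to\operatorname{colim}L$ is pointwise pseudo-coherent and commutes with base change. So we may assume $S$ is a field. Finitely generated linear groups are residually finite (Malcev), so the local systems $\pi_iL$ are constant. Acyclicity shows that the cofibre vanishes.

Now take $\operatorname{Spec}S\to X_R$ and $E\in\operatorname{Tot}\mathcal P(Z_{\bullet,S})$. View $E$ as a hypercomplete étale sheaf of modules on $|Z_{\bullet,S}|$, and let $w$ be the projection to $\operatorname{Spec}S$. The stalk of $w_!E$ at $x$ is the colimit of a functor $\Delta_x\to\mathcal P(S_x^{\mathrm{sh}})$. By the previous paragraph, $E\to w^*w_!E$ is an equivalence on stalks. Since $Z_{0,S}$ is an étale cover, $w_!E\in\mathcal P(S)$. Thus $\mathcal P(S)\simeq\operatorname{Tot}\mathcal P(Z_{\bullet,S})$, and we take the limit over $S$. ∎

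## 4. Tannaka duality and mapping stacks

The goal of this section is the following.

**Theorem 4.0.1.** *Let $X$ be GAGA over $K$. Let $Y$ be as in Theorem 1.1.2(2), or perfectly Tannakian. Then $Y^{\mathrm{an}}(A)=Y(A(*))$ and*
$$\mathrm{Map}(X_{A(*)},Y)\simeq\mathrm{Map}(X^{\mathrm{an}}\times\operatorname{GSpec}A,\;Y^{\mathrm{an}}).$$
*In particular, $\delta_{X,Y}$ is an equivalence.*

### 4.1. The Tannakian input

Section 5 uses targets whose diagonal is not separated, and our test rings are not noetherian. We therefore need the following common form of two known results. Bhatt and Halpern-Leistner assume quasi-affine diagonal [BHL, Theorem 1.4]. Hall and Rydh treat affine stabilizers, with abelian categories and excellent test schemes [HR1]. The use of a stratification below comes from their work.

**Proposition 4.1.1.** *Let $Y$ be a noetherian derived Artin stack over $\mathbb Q$ with affine stabilizers. For a $\mathbb Q$-algebra $R$, let $\widetilde Y(R)$ be the anima of symmetric monoidal functors $\mathcal P(Y)\to\mathcal P(R)$ that preserve finite colimits. Then $Y(R)\simeq\widetilde Y(R)$.*

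*Proof.* The t-structure on $D(Y)$ is left and right complete, and $\tau_{\le n}D(Y)_{\ge0}=\operatorname{Ind}(\tau_{\le n}\mathcal P(Y))$. So, as in [BHL], a point of $\widetilde Y(R)$ is a colimit-preserving tensor functor $F\colon D(Y)\to D(R)$ that preserves connective objects and $\mathcal P$.

Choose a smooth affine cover $q\colon U\to Y$. By [HR2, Proposition 2.6], the classical truncation of $Y$ has a finite stratification whose strata have affine diagonal.

*Step 1: fibres of $q$.* For $y\in Y(R)$, we claim that the algebraic space $U_y=U\times_Y\operatorname{Spec}R$ satisfies
$$U_y(S)=\mathrm{Map}_{R\text{-alg}}(R\Gamma(U_y,\mathcal O),S).\tag{4.1}$$
By base change and Postnikov towers, we may assume $R=S$ is truncated. Maps into a qcqs algebraic space correspond to colimit-preserving tensor functors [SAG, Theorem 9.6.0.1]. So it suffices to show that $R\Gamma(U_y,N)=0$ implies $N=0$.

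Tensoring with $\pi_0R$, we may assume $R$ and $Y$ are classical. Over each stratum $q$ is quasi-affine, so by base change the pullback of $N$ to that stratum vanishes. Since $\mathcal O_Y$ is built by colimits and shifts from pushforwards from the strata, $N=0$.

Next, $D(U)=\mathrm{Mod}_{q_*\mathcal O}D(Y)$. Hence the fibre of $U\to\widetilde Y$ over $F$ is the functor
$$\Phi(S)=\mathrm{Map}_{R\text{-alg}}(F(q_*\mathcal O),S).$$
By (4.1), $U\times_{\widetilde Y}Y=U$, so $Y\to\widetilde Y$ is a monomorphism of étale sheaves. It remains to find points of $\Phi$ étale locally on $\operatorname{Spec}R$.

*Step 2: three properties of $\Phi$.*

(a) *$\Phi$ preserves limits, and its points lift along square-zero extensions.* The first claim is clear. If $\Phi(S)\ne\emptyset$, then $\Phi$ is a smooth algebraic space on $S$-algebras. So $\Phi(S\oplus I[1])\to\Phi(S)$ has connected fibres for connective $I$, which gives the lifting. In particular, we may assume $R$ is static.

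(b) *$\Phi(k)\ne\emptyset$ for algebraically closed fields $k$.* Take $R=k$, and let $Y_1$ be the closed stratum. Suppose $F(\mathcal O_{Y_1})\neq0$. This connective algebra has $\pi_0=k$, so $F$ factors through the functor $N\mapsto F(N)\otimes_{F(\mathcal O_{Y_1})}k$ on $D(Y_1)$. The latter preserves connective objects and $\mathcal P$, so it comes from a point by [BHL, Theorem 1.4].

If instead $F(\mathcal O_{Y_1})=0$, then by dévissage $F$ kills every object supported on $Y_1$. So $F$ factors through the open complement. The induced functor has the same properties, because coherent sheaves extend. We conclude by induction on the number of strata.

(c) *$\Phi$ preserves filtered colimits of static rings.* Let $F_*$ be the right adjoint of $F$. It preserves coconnective objects. It also preserves filtered colimits of such objects, as one sees by mapping coherent sheaves into them. For a smooth affine hypercover $T_\bullet\to Y$ we have
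$$\Phi(S)=\operatorname{Tot}\ \mathrm{Map}_{\mathcal O(T_\bullet)\text{-alg}}\big(R\Gamma(U_{T_\bullet},\mathcal O),\,F_*S|_{T_\bullet}\big).$$

A coconnective $\mathcal O(T_k)$-algebra $C$ is an algebra over $\pi_0\mathcal O(T_k)$. Such algebras are modelled by cosimplicial static algebras $C^\bullet$ [To, MM]. The same holds for diagrams of them [HA, Proposition 1.3.4.25], and filtered colimits are computed termwise. By (4.1), the mapping space into $C$ is the equalizer of $U_{T_k}(C^0)\rightrightarrows U_{T_k}(C^1)$. This is a set, and it commutes with filtered colimits. The totalization is then an equalizer as well, which proves (c).

*Step 3: local points.* Consider the class of static $R$-algebras $S$ with $\Phi(S)\neq\emptyset$. By (a), it contains the product of representatives of its finitely presented members. By (c), some finitely presented member $S_1=R[t_1,\dots,t_l]/I$ maps to this product, and hence to every member. By (a), there is then an $R$-algebra map $S_1\to R[t]/I^2$.

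Descend these data to a finitely generated $\mathbb Q$-subalgebra $R_0\subset R$. We get $S_0=R_0[t]/I_0$ and a map $\sigma\colon S_0\to R_0[t]/I_0^2$. If $S_0$ maps to $S/J$ with $J^2=0$, then lifting the $t_i$ and precomposing with $\sigma$ gives a map $S_0\to S$.

Let $(O,\mathfrak m)$ be a strict henselization of $R_0$ at the image of a point of $\operatorname{Spec}R$. By (b) and the Nullstellensatz, $S_0$ maps to $O/\mathfrak m$, and hence to every $O/\mathfrak m^n$. Over an excellent henselian local ring, a polynomial system that is solvable modulo every $\mathfrak m^n$ is solvable [Ar, PP]. So $S_0$ maps to $O$, and $S_1$ maps to an étale neighbourhood of the given point. ∎

### 4.2. Proof of Theorem 4.0.1

Put $R=A(*)$. We must show that $B\mapsto Y(B(*))$ is a $!$-sheaf, and that $Y(X_R)=\lim_BY(B(*))$, where $B$ runs over the Gelfand points of $X_A$.

Suppose $Y$ is noetherian. By Proposition 4.1.1, applied to $Y$ and to $\operatorname{Spec}K$, both statements follow from the same statements for $\mathcal P$. These are Lemma 2.2.2 and condition (i).

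For locally noetherian $Y$, the sheaf property follows because covers are finite. Let $(y_B)$ be a compatible family of points. Let $Y'\subset Y$ be an open substack containing the value of the family on a Gelfand atlas. The structure sheaf of the reduced complement of $Y'$ pulls back to an object of $\mathcal P^{\mathrm{an}}(X_A)=\mathcal P(X_R)$. This object vanishes on the atlas, so it is zero. Thus all $y_B$ lie in $Y'$. We may take $Y'$ quasi-compact, which reduces us to the noetherian case.

The same argument applies to the locally geometric stack of perfect complexes [TV]. It shows that a compatible family of perfect complexes is uniformly bounded below. Hence (i) gives $\mathrm{Perf}(X_R)=\lim_B\mathrm{Perf}(B(*))$.

Finally, let $Y$ be perfectly Tannakian in the sense of [W, §5.2]. Then $D(Y)=\operatorname{Ind}\mathrm{Perf}(Y)$, and $Y(S)$ consists of the exact $K$-linear tensor functors $\mathrm{Perf}(Y)\to\mathrm{Perf}(S)$ whose Ind-extension preserves connective pseudo-coherent objects. The functors themselves descend by (G3), and algebraize by the previous paragraph. The extra condition is detected on a cover or an atlas, by Lemmas 2.2.2 and 2.3.1. ∎

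## 5. Formal properness

We now prove Theorem 1.1.2. The labels (1)–(3) refer to its three conditions.

### 5.1. Consequences of the analytic statements

In this subsection $X$ is any stack of finite type over $K$ with affine diagonal, and $U_\bullet$ is the Čech nerve of a smooth affine cover. By (G2) and (G4), $X^{\mathrm{an}}$ is the colimit of the $\operatorname{GSpec}B_{k,\rho}$, where the affinoid algebras $B_{k,\rho}$ exhaust $U_k^{\mathrm{an}}$ and are flat over $\mathcal O(U_k)$.

**Lemma 5.1.1.** *Each of (2) and (3) implies that $X$ is cohomologically proper.*

*Proof.* Let $F$ be coherent. We first show that $\mathrm{Ext}^i_X(F,\mathcal O)$ equals its analytic counterpart. Under (3) this is clear. Under (2), take $Y=\operatorname{Spec}_X\operatorname{Sym}F$, and compare the fibres of $\delta_{X,Y}$ over the identity of $X$. The algebraic fibre is $A\mapsto\mathrm{Map}(F,\mathcal O_X\otimes A(*))$, which is already a sheaf by pro-constancy. Now evaluate at $A=K\oplus K[i]$.

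Represent a sufficiently long truncation of $R\mathcal Hom(F,\mathcal O)$ by a bounded complex of coherent sheaves. By Kiehl's Theorem B, the analytic group is computed by its Čech complex on $U_\bullet^{\mathrm{an}}$, which is a complex of Fréchet spaces. The algebraic group has countable dimension. By the Baire and open mapping theorems, a continuous linear map of Fréchet spaces with cokernel of countable dimension has cokernel of finite dimension. So every $\mathrm{Ext}^i_X(F,\mathcal O)$ is finite-dimensional.

Suppose $X$ is not cohomologically proper. Choose a minimal closed substack $j\colon Z\to X$ that is not. Then $Z$ is integral, and finiteness of $H^k(Z,F)$ depends only on the restriction of $F$ to a dense open. Choose $F$ on $Z$ with $H^k(Z,F)$ infinite-dimensional and $k$ minimal.

The complex $j^!\mathcal O_X$ is generically non-zero. Let $\omega$, in cohomological degree $c$, be its first generically non-zero cohomology sheaf. Put $F'=\mathcal Hom(F,\omega)$. The first generically non-zero cohomology sheaf of $R\mathcal Hom(F',j^!\mathcal O_X)$ lies in degree $c$. Generically it is $F\otimes\omega^\vee\otimes\omega$, which has $F$ as a summand.

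In the hypercohomology spectral sequence, $E_2^{a,b}$ is therefore finite-dimensional if $a<k$ or $b<c$, while $E_2^{k,c}$ is not. So $\mathrm{Ext}^{k+c}_X(j_*F',\mathcal O)$ is infinite-dimensional, a contradiction. ∎

The solid ring $K[[t]]=\lim K[t]/t^n$ is Gelfand, with uniform completion $K$. Indeed, the condition of having norm $\le r$ commutes with this limit, and it depends only on the constant term.

**Lemma 5.1.2.** *Condition (3) implies (1).*

*Proof.* For a Banach algebra $B$, the solid tensor product $B\otimes_KK[[t]]$ is $B[[t]]$. For noetherian $B$ we have $\mathcal P(B[[t]])=\lim_n\mathcal P(B[t]/t^n)$. Take the limit over the $B_{k,\rho}$, and apply (3) to $K[[t]]$ and to each $K[t]/t^n$. We obtain
$$\mathcal P(X_{K[[t]]})\simeq\lim_n\mathcal P(X_{K[t]/t^n})=\operatorname{Tot}\mathcal P(\mathcal O(U_\bullet)[[t]]).$$
The face maps on the right are flat, so passing to hearts gives the existence theorem. Cohomological properness is Lemma 5.1.1. ∎

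### 5.2. Rigidity of the simplicial complexes

From now on $X$ is locally reductive, and fibre products of stacks of finite type are classical.

By the slice theorem [AHR1, Theorem 1.1], applied over $\overline K$ and descended to a finite extension, there is an affine étale surjection $X_0=[\operatorname{Spec}C/G]\to X$ with $G=\mathrm{GL}_n$.

**Lemma 5.2.1.** *Let $X$ be integral. There are a normal projective variety $M$ and a finite map $X'\to X\times M$, surjective over $X$, with the following property. Every connected component $W$ of $X'_k=X_k\times_XX'$ has open image $M_W\subset M$. Over each affine open $\operatorname{Spec}\Lambda\subset M_W$, it is a quotient $[\operatorname{Spec}C'/G]$ with $C'^G=\Lambda$. Only finitely many opens $M_W$ occur.*

*Proof.* Each $X_k$ is a disjoint union of copies of the loci $X^{(j)}$ of $j$-tuples with distinct entries. Only finitely many of these loci are non-empty. They are affine over $X_0$, so they are quotients of affine schemes by $G$. Put $N_j=\operatorname{Spec}\Gamma(X^{(j)},\mathcal O)$, and choose a projective compactification $\overline N_j$.

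Let $\mathcal G$ be the generic residual gerbe of $X$, with residue field $\kappa$. The generic points $\xi$ of the $X^{(j)}$ have residue fields finite over $\kappa$. Choose a finite Galois extension $\kappa'/\kappa$ that splits all of them. Each $\kappa$-embedding $\kappa(\xi)\to\kappa'$ gives a point of $N_j(\kappa')$. Choose a normal projective model $M$ of $\kappa'$ on which these finitely many points extend to morphisms $\phi\colon M\to\overline N_j$. Let $X'$ be the normalization of the closure of $\mathcal G_{\kappa'}$ in $X\times M$.

A component $W$ is integral and finite over some $X^{(j)}\times M$. Its good quotient is therefore integral and finite over $N_j\times M$. The image of this quotient is the graph of some $\phi$ over $\phi^{-1}(N_j)$. The quotient is birational to this graph, because the generic point of $W$ has residue field $\kappa'$. Since $M$ is normal, the quotient equals $\phi^{-1}(N_j)$. ∎

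For general $X$, apply the lemma to a reduced irreducible component. Fix a closed point $m\in M$. Let $Z_\bullet\subset X'_\bullet$ be the union of the components $W$ with $m\in M_W$. This defines complexes $\Delta_x$ as in Section 3.3.

**Proposition 5.2.2.** *Suppose $X$ satisfies (1) or (2). Then $\Delta_x$ is rigid for all $x$ lying over some neighbourhood of $m$.*

*Proof.* In both cases $X$ is cohomologically proper.

The isomorphism type of $\Delta_x$ is a constructible function of $x$, and $\Delta_x$ is a full simplex when $x$ lies over $m$. So if the proposition fails, there is a curve through $m$ over whose generic point some $\Delta_x$ is not rigid.

After a finite extension, we obtain a smooth projective curve $\Sigma$ with function field $L$, a finite map $\Sigma\to M$, and a point $c\in\Sigma$ over $m$. We also obtain $x\in X'(L)$ over the generic point, such that $\Delta_x$ is not rigid and the fibre $X'_{0,x}$ is split. Let $O$ be the local ring at $c$, with uniformizer $t$.

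Let $T$ be the relative normalization of $X'\times_M\Sigma$ in $x\colon\operatorname{Spec}L\to X'\times_M\Sigma$. The map $g\colon T\to X\times\Sigma$ is finite. Put $T_k=T_O\times_{X'}X'_k$.

Consider a component $W$ of $X'_k$. The functions on $T_O\times_{X'}W$ form a subring of $L^{W_x}$ that contains all idempotents and is finite over $\Gamma(W_O,\mathcal O)$. The latter ring is $O$ if $m\in M_W$, and is $L$ or $0$ otherwise. Hence
$$T_k=\coprod_{\sigma\in X'_{k,x}}T_\sigma,\qquad
\Gamma(T_\sigma,\mathcal O)=\begin{cases}O&\text{if }\sigma\text{ spans a simplex of }\Delta_x,\\ L&\text{otherwise.}\end{cases}\tag{5.1}$$
Each $T_\sigma$ is a quotient of an affine scheme by $G$, and it contains the lift $\sigma$ of $x$.

*Acyclicity.* Compare the Čech complex given by (5.1) with the $L$-valued cochains of the full simplex. This yields a fibre sequence
$$R\Gamma(T_O,\mathcal O)\to L\to C^\bullet(\Delta_x,L/O).$$

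The first term has finitely generated cohomology over $O$. To see this, push $\mathcal O_T$ forward to $\Sigma$, and then along a finite map $\Sigma\to\mathbb P^1$. All twists of the result have finite-dimensional cohomology, so it is perfect by Beilinson's decomposition.

The cofibre of $O\to R\Gamma(T_O,\mathcal O)$ is a shift of the reduced cochain complex $\widetilde C^\bullet(\Delta_x,L/O)$. Its cohomology groups are sums of copies of $L/O$, and they are finitely generated, so they vanish. Thus $\Delta_x$ is non-empty and $\mathbb Q$-acyclic.

*Coverings.* Take a covering of $\Delta_x$ of degree $r$, with permutation local system $\mathbb L$. Let $T^\Delta_\bullet\subset T_\bullet$ be the union of the $T_\sigma$ of the first kind in (5.1).

It suffices to find an $O$-algebra $R'$ with $R'[1/t]\ne0$, and a sheaf on $T_{R'}$ whose restriction to $T^\Delta_{\bullet,R'}$ is $\mathbb L\otimes\mathcal O$. Indeed, pulling back along the lifts $\sigma$ of $x$ then shows that $\mathbb L\otimes R'[1/t]$ is constant, so the covering is trivial.

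Suppose (1) holds, and take $R'=\widehat O$. Modulo $t^n$ we have $T^\Delta_\bullet=T_\bullet$, so $\mathbb L$ defines a formal vector bundle. Since $T_{\widehat O}$ is finite over $X_{K[[t]]}$, this bundle comes from a coherent sheaf. On each component of $T^\Delta_{\bullet,\widehat O}$, taking global sections is exact and yields finite $\widehat O$-modules. So the formal trivializations algebraize uniquely. They are isomorphisms, because all closed points lie in the special fibre.

Suppose (2) holds. Let $A$ be the Gelfand ring $\widehat O=\kappa(c)[[t]]$. Since $t$ vanishes in $A^u$, it is not a unit in any non-zero Gelfand $A$-algebra. Hence $T^\Delta_{\bullet,A}$ and $T_{\bullet,A}$ have the same Gelfand points. Our covering therefore defines an analytic $\mathfrak S_r$-torsor on $T_A$.

The constructible sheaf $g_*\mathfrak S_r$ is represented by a qcqs étale group space over $X\times\Sigma$. Its classifying stack $Y$ is quasi-separated and of finite type, with affine stabilizers. Since $g$ is finite, a lift of $\operatorname{Spec}S\to X\times\Sigma$ to $Y$ is the same as an $\mathfrak S_r$-torsor on $T\times_{X\times\Sigma}\operatorname{Spec}S$. By (G1) and Theorem 4.0.1, our torsor is thus an analytic lift of $X_A\to X\times\Sigma$ to $Y$.

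By (2) for $Y$ and for $X\times\Sigma$, the torsor becomes algebraic over a descendable Gelfand $A$-algebra $B$. Put $R'=B(*)$. Then $R'[1/t]\neq0$ by Lemma 2.2.2(2). The associated vector bundle restricts to $\mathbb L\otimes\mathcal O$ on $T^\Delta_\bullet$ analytically, and hence algebraically by Theorem 3.2.1.

In both cases $\Delta_x$ is rigid, a contradiction. ∎

*Proof of Theorem 1.1.2.* Assume (1) or (2), and let $X'\to M$ and $m$ be as above. Choose an affine neighbourhood $U$ of $m$ that satisfies Proposition 5.2.2 and lies in every $M_W$ containing $m$.

By Theorem 3.2.1, each $Z_{k,U}$ is GAGA over $\mathcal O(U)$. By Proposition 3.3.1, so is $X'_U$. By Proposition 3.1.1, $X'$ is GAGA over $K$. We do this for every irreducible component of $X$. Proposition 3.1.2 then shows that $X$ is GAGA over $K$, and so is every stack projective over $X$.

This gives (3). Theorem 4.0.1 gives (2) and the last assertion. Finally, (3) implies (1) by Lemma 5.1.2. ∎

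### 5.3. Failure for Tate stacks

Wang observes that relative GAGA over a fixed ring forces that ring to be Fredholm. One might still hope that sheafification repairs the comparison on all bounded affinoid rings, that is, for the Tate stacks of [W, §3.1]. It does not.

**Proposition 5.3.1.** *In Tate stacks over $\mathbb Q_p$, the map $\delta_{\mathbb P^1,\mathbb P^1}$ is not an equivalence.*

*Proof.* Consider the bounded ring $A=(\prod_{n\ge1}\mathbb Z_p)[1/p]$. Base change from $\mathbb Z_\blacksquare$ to $\mathbb Z[z]_\blacksquare$ sends $\prod\mathbb Z$ to $\prod\mathbb Z[z]$. So the adic unit disc over $A$ has ring of functions $(\prod_n\mathbb Z_p\langle z\rangle)[1/p]$, which contains $(z^n)_n$. On the disc at infinity we have the function $(z^{-n})_n$, and the two are inverse on the overlap. They glue to a map $\mathbb P^{1,\mathrm{an}}_A\to\mathbb P^{1,\mathrm{an}}$.

If $\delta$ were an equivalence, this map would be algebraic on a finite cover of $A$, and so would have bounded degree. But its pullback along the $n$-th projection $A\to\mathbb Q_p$ has degree $n$. ∎
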